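# Mixed Łojasiewicz exponents of arbitrary pairs of ideals and the equality case of Hickel's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bivià-Ausina computed the mixed Łojasiewicz exponents of a monomial ideal $I$ with respect to a diagonal ideal $J$ with $I\subseteq\overline J$. We compute them for all pairs of ideals of finite colength in $\mathcal O_n$, and give a polyhedral formula for all monomial pairs. We then settle his conjecture on the equality case of Hickel's inequality. The conjecture holds for all monomial pairs and for all pairs in dimension two. It fails for every $J$ in every dimension $n\ge3$. We prove a characterization of the equality case that holds without restriction.

## 1. Introduction

Let $R=\mathcal O_n=\mathbb C\{x_1,\dots,x_n\}$, $n\ge2$, with maximal ideal $\mathfrak m$. Throughout, $I$ and $J$ are $\mathfrak m$-primary ideals, a bar denotes integral closure, and $r,s$ are positive integers. Write
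$$e_k=e_k(I,J)=e(I^{[k]},J^{[n-k]})$$
for the mixed multiplicity with $I$ repeated $k$ times and $J$ repeated $n-k$ times. The *mixed Łojasiewicz exponents* are
$$\mathcal L_J^{(k)}(I)=\inf\Big\{\frac rs:\ e_k(I^s+J^r,\,J^s+J^r)=e_k(I^s,J^s)\Big\},\qquad 1\le k\le n .$$
For $J=\mathfrak m$, this is the Łojasiewicz exponent of $I$ on a general $k$-plane [BF].

### 1.1. Previously known results

Hickel [Hi] for $J=\mathfrak m$, and Bivià-Ausina and Fukui [BF] in general, proved
$$\frac{e(I)}{e(J)}\le \mathcal L_J^{(1)}(I)\cdots\mathcal L_J^{(n)}(I).\tag{1}$$

The top exponent $\mathcal L_J^{(n)}(I)$ is the maximum of $v(I)/v(J)$ over the Rees valuations $v$ of $I$ [LT]. Hà [Ha] has recently extended formulas of this kind to filtrations.

For the lower exponents, suppose that $I$ and $J$ are monomial, with Newton polyhedra $P$ and $Q$. For a compact face $\Delta$ of $Q$, put
$$\theta(\Delta)=\min\{t>0:\ t\Delta\cap P\ne\emptyset\}.$$
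The main result of [B20] (Corollary 6.4 and Theorem 6.7) states that, if $I\subseteq\overline J$, then
$$\mathcal L_J^{(k)}(I)\le\max_{\dim\Delta=n-k}\theta(\Delta).\tag{2}$$
Equality holds if $k=n$, or if $J$ is *diagonal*, meaning $\overline J=\overline{(x_1^{a_1},\dots,x_n^{a_n})}$. The right side of (2) is denoted $a_{k,J}(I)/M_J$ in [B20]. The case $J=\mathfrak m$ is in [BF].

Say that $(I,J)$ **splits** if there are $g_1,\dots,g_n\in R$ and positive integers $s,d,a_1,\dots,a_n$ such that
$$\overline{I^s}=\overline{(g_1,\dots,g_n)},\qquad \overline{J^d}=\overline{(g_1^{a_1},\dots,g_n^{a_n})}.\tag{3}$$

**Conjecture** ([B20, end of §6]). *Equality holds in (1) if and only if $(I,J)$ splits.*

Hickel described the equality case for $n=2$ and $J=\mathfrak m$ [Hi, Proposition 5.1]. The conjecture was proved for monomial $I$ when $J=\mathfrak m$ [B15], and when $J$ is diagonal and $I\subseteq\overline J$ [B20, Corollary 6.9]. Numerical reformulations of the equality appear in [B20, Corollary 3.7] and [B24, §3]. I know of no further cases of the conjecture in the literature, and of no formula for the lower exponents of a general monomial pair.

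### 1.2. New results

We use the normalization
$$\lambda_k=\lambda_k(I,J)=\inf\Big\{\frac rs:\ e_k(I^s+J^r,J)=e_k(I^s,J)\Big\}.$$
It agrees with $\mathcal L_J^{(k)}(I)$ when $I\subseteq\overline J$, as Theorem A shows; compare [B20, Proposition 3.5].

All divisorial valuations below are centred at $\mathfrak m$. For such a valuation $v$, put $\rho(v)=v(I)/v(J)$. If $K=(f_0,\dots,f_N)$ is $\mathfrak m$-primary and $v(f_0)=v(K)$, let $\delta_K(v)$ be the transcendence degree over $\mathbb C$ of the field generated by the residues of the $f_i/f_0$. This is the dimension of the centre of $v$ on the blow-up of $K$.

**Theorem A.** *For all $I,J$ and $1\le k\le n$,*
$$\lambda_k=\max\{\rho(v):\ v\text{ divisorial},\ \delta_J(v)\ge n-k\},$$
*and the maximum is attained at a Rees valuation of $IJ$. Moreover $\mathcal L_J^{(n)}(I)=\lambda_n$, and $\mathcal L_J^{(k)}(I)=\max\{1,\lambda_k\}$ for $k<n$.*

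Now let $I,J$ be monomial. For a compact facet $F$ of $Q$, let $\ell_F$ be the linear form equal to $1$ on $F$. For a compact face $\Delta$ of $Q$, let $\mathbb R^\Delta$ be the smallest coordinate subspace containing $\Delta$, and set
$$\tau(\Delta)=\min_{p\in P\cap\mathbb R^\Delta}\ \max_{F\supseteq\Delta}\ \ell_F(p),$$
where $F$ runs over the compact facets containing $\Delta$. This is the value of a linear program.

**Theorem B.** *For all monomial $I,J$,*
$$\lambda_k=\max_{\dim\Delta=n-k}\tau(\Delta),$$
*where $\Delta$ runs over compact faces of $Q$. The bound (2) is an equality for all $k$ and all monomial $I\subseteq\overline J$ if and only if $J$ is diagonal.*

Call $(I,J)$ a **Hickel pair** if $e(I)/e(J)=\lambda_1\cdots\lambda_n$. By Corollary 3.2, equality holds in (1) exactly when $(I,J)$ is a Hickel pair and $I\subseteq\overline J$. The conjecture must therefore be read with this containment. Every split pair is a Hickel pair (Lemma 4.1), so the question is whether Hickel pairs split.

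**Theorem C.**

1. *Every Hickel pair of monomial ideals splits.*
2. *Every Hickel pair for which $\lambda_1,\dots,\lambda_n$ take at most two distinct values splits. In particular, every Hickel pair splits when $n=2$.*
3. *Let $J$ be arbitrary, and let $b_1\le\dots\le b_n$ be positive even integers taking at least three distinct values. There is an ideal $I\subseteq J$ with $\mathcal L_J^{(k)}(I)=b_k$ for all $k$, such that equality holds in (1) but $(I,J)$ does not split.*

Thus, up to scaling, part 2 lists all the exponent sequences that force a Hickel pair to split. A small counterexample, for $n=3$ and $J=\mathfrak m$, is
$$I=(x^2-xz^2,\ x^2-y^4,\ z^5),\qquad (\lambda_1,\lambda_2,\lambda_3)=(2,4,5),\qquad e(I)=40.\tag{4}$$
So "monomial" cannot be replaced by "binomial" in part 1.

The following theorem replaces the conjecture. It uses two systems of parameters in place of one.

**Theorem D.** *For arbitrary $I,J$, the following are equivalent.*

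* (a) *$(I,J)$ is a Hickel pair.*
* (b) *$\rho(v)\le\rho(v')$ for all divisorial $v,v'$ with $\delta_J(v)+\delta_I(v')\ge n-1$.*
* (c) *There are $f_1,\dots,f_n\in I$ and $h_1,\dots,h_n\in J$ such that, for every $r,s$, some $k\in\{0,\dots,n\}$ satisfies*
$$\overline{I^s+J^r}=\overline{(f_1^s,\dots,f_k^s,\,h_{k+1}^r,\dots,h_n^r)}.$$
* (d) *$e(I^s+J^r)=\min_{0\le k\le n}s^kr^{n-k}e_k$ for all $r,s$.*

## 2. Preliminaries

A *model* is the normalized blow-up $Y\to\operatorname{Spec}R$ of an $\mathfrak m$-primary ideal. Its closed fibre $Y_0$ is projective of pure dimension $n-1$. The irreducible components $E$ of $Y_0$ give the Rees valuations $\operatorname{ord}_E$ of that ideal, and every divisorial valuation arises in this way. We write $\rho(E)$ and $\delta_K(E)$ for the values at $\operatorname{ord}_E$.

Suppose that $K\mathcal O_Y$ is invertible, and denote this line bundle by $H_K$. Generators of $K$ are sections of $H_K$ without common zeros. They define a morphism $\varphi_K$ from $Y_0$ to a projective space, and $\delta_K(E)=\dim\varphi_K(E)$. A *general element* of $K$ is a general $\mathbb C$-linear combination of these generators. We write $|K|$ for the maximum of their absolute values.

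We use the following standard facts. All ideals in them are $\mathfrak m$-primary.

**(F1)** [LT], [HS]. One has $g\in\overline K$ if and only if $|g|\le C|K|$ near $0$ for some $C$. If $K\mathcal O_Y$ is invertible, this is also equivalent to $g\mathcal O_Y\subseteq K\mathcal O_Y$. The integral closure of a monomial ideal is generated by the monomials with exponents in its Newton polyhedron.

**(F2)** [HS, Chapters 11 and 17]. Mixed multiplicities are positive and symmetric, are additive under products in each argument, and depend only on integral closures. They do not increase when an argument is enlarged. If elements $g_i\in K_i$ generate an $\mathfrak m$-primary ideal, its multiplicity is at least $e(K_1,\dots,K_n)$. If $K\subseteq K'$ and $e(K)=e(K')$, then $\overline K=\overline{K'}$ (Rees's theorem).

**(F3)** (Teissier, Rees–Sharp; see [RS], [La, §1.6.B].)
$$e(K,K',K_3,\dots,K_n)^2\le e(K,K,K_3,\dots,K_n)\,e(K',K',K_3,\dots,K_n).$$

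**(F4)** If $K_2,\dots,K_n$ become invertible on $Y$, then for every $K$,
$$e(K,K_2,\dots,K_n)=\sum_{E\subseteq Y_0}\operatorname{ord}_E(K)\,(H_{K_2}\cdots H_{K_n}\cdot E),$$
and these intersection numbers are nonnegative. When $K\mathcal O_Y$ is invertible, this is the intersection formula for mixed multiplicities [Ra], [La, §1.6.B]. The general case follows by passing to a higher model and using the projection formula.

We also need an elementary remark. An intersection number on $E$ containing the factor $H_K^j$ vanishes if $\delta_K(E)<j$. If $H$ is ample on $E$, cutting by general hyperplanes gives
$$(H^{n-1-j}\cdot H_K^j\cdot E)>0\iff\delta_K(E)\ge j.\tag{5}$$
In particular, $\delta_K$ is unchanged when $K$ is replaced by a power, or by an ideal with the same integral closure.

From now on, $X$ is the normalized blow-up of $IJ$. Both $I$ and $J$ become invertible on $X$, and $H_I+H_J$ is ample on $X_0$. For a component $E$ of $X_0$, put
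$$\gamma_k(E)=(H_I^{k-1}\cdot H_J^{n-k}\cdot E),\qquad 1\le k\le n.$$
Since $X$ is normal, at every point $\xi\in X_0$, closed or not, we have
$$\begin{aligned}
\rho(E)\le r/s\ \text{ for all }E\ni\xi\ &\Longrightarrow\ J^r\mathcal O_{X,\xi}\subseteq I^s\mathcal O_{X,\xi},\\
\rho(E)\ge r/s\ \text{ for all }E\ni\xi\ &\Longrightarrow\ I^s\mathcal O_{X,\xi}\subseteq J^r\mathcal O_{X,\xi}.
\end{aligned}\tag{6}$$

## 3. Proofs of Theorems A and D

**Proposition 3.1.** *Fix $k\in\{1,\dots,n\}$. The following are equivalent.*

* (i) *$e_k(I+J,J)=e_k(I,J)$.*
* (ii) *$\rho(E)\le1$ for every component $E$ of $X_0$ with $\delta_J(E)\ge n-k$.*
* (iii) *$\rho(E)\le1$ for every component $E$ of $X_0$ with $\gamma_k(E)>0$.*

*Proof.* Put $K=I+J$ and $c_j=e(K^{[j]},I^{[k-j]},J^{[n-k]})$ for $0\le j\le k$. This sequence is positive and nonincreasing by (F2), and log-convex by (F3). Condition (i) says that it is constant.

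(ii)⇒(iii). If $\gamma_k(E)>0$, then $\delta_J(E)\ge n-k$.

(iii)⇒(i). We have $\operatorname{ord}_E K=\operatorname{ord}_E I$ whenever $\gamma_k(E)>0$. Hence $c_1=c_0$ by (F4). The ratios $c_{j+1}/c_j$ are nondecreasing and at most $1$, so they all equal $1$.

(i)⇒(ii). By additivity,
$$e\big(I,(IK)^{[k-1]},J^{[n-k]}\big)=2^{k-1}c_0=e\big(K,(IK)^{[k-1]},J^{[n-k]}\big).$$
Let $Y\to X$ be the normalized blow-up of $IJK$. By (F4),
$$\sum_{E'\subseteq Y_0}(\operatorname{ord}_{E'}I-\operatorname{ord}_{E'}K)\,\big((H_I+H_K)^{k-1}\cdot H_J^{n-k}\cdot E'\big)=0,$$
and every term is nonnegative.

Suppose that $E\subseteq X_0$ has $\rho(E)>1$ and $\delta_J(E)\ge n-k$. Let $E'$ be its strict transform, which maps birationally onto $E$. At each point of $Y$, the invertible ideal $K\mathcal O_Y$ equals $I\mathcal O_Y$ or $J\mathcal O_Y$. At a point of $E'$ the first alternative is impossible, because $\operatorname{ord}_{E'}K<\operatorname{ord}_{E'}I$. Hence $H_K|_{E'}=H_J|_{E'}$, and the term indexed by $E'$ equals
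$$(\operatorname{ord}_EI-\operatorname{ord}_EJ)\,\big((H_I+H_J)^{k-1}\cdot H_J^{n-k}\cdot E\big).$$
This is positive by (5), a contradiction. ∎

**Proof of Theorem A.** Replacing $(I,J)$ by $(I^s,J^r)$ does not change $X$, the numbers $\delta_J(E)$, or the positivity of $\gamma_k(E)$. It multiplies $\rho$ by $s/r$. Also $e_k(\,\cdot\,,J^r)=r^{n-k}e_k(\,\cdot\,,J)$. Proposition 3.1 therefore gives
$$\lambda_k=\max\{\rho(E):\delta_J(E)\ge n-k\}=\max\{\rho(E):\gamma_k(E)>0\},\tag{7}$$
where $E$ runs over the components of $X_0$. It also shows that $e_k(I^s+J^r,J)=e_k(I^s,J)$ holds exactly when $r/s\ge\lambda_k$.

Let $v$ be any divisorial valuation with $\delta_J(v)\ge n-k$, and let $\xi$ be its centre on $X$. Each component $E\ni\xi$ satisfies
$$\delta_J(E)\ge\dim\varphi_J(\overline{\{\xi\}})=\delta_J(v)\ge n-k,$$
so $\rho(E)\le\lambda_k$. Applying (6) with $r/s=\lambda_k$ gives $\rho(v)\le\lambda_k$. This proves the formula.

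The conditions defining $\mathcal L_J^{(k)}(I)$ and $\lambda_k$ are equivalent if $k=n$ or $r\ge s$. If $k<n$ and $r<s$, the condition defining $\mathcal L_J^{(k)}(I)$ fails, because
$$e_k(I^s+J^r,J^s+J^r)\le e_k(I^s,J^r)<e_k(I^s,J^s).$$
This proves the last assertion. ∎

In particular, $\lambda_1\le\dots\le\lambda_n$ are positive rational numbers. Apply Theorem A and (7) to the pair $(J,I)$ and the index $n-k+1$. We obtain
$$\mu_k:=\min\{\rho(v):\delta_I(v)\ge k-1\}=\min\{\rho(E):\gamma_k(E)>0\}.\tag{8}$$

**Corollary 3.2.** *One always has $e(I)/e(J)\le\lambda_1\cdots\lambda_n$. The pair is a Hickel pair if and only if $\mu_k=\lambda_k$ for all $k$. Equality holds in (1) if and only if the pair is a Hickel pair and $I\subseteq\overline J$.*

*Proof.* By (F4),
$$\frac{e_k}{e_{k-1}}=\frac{\sum_E\gamma_k(E)\operatorname{ord}_E(J)\,\rho(E)}{\sum_E\gamma_k(E)\operatorname{ord}_E(J)}.$$
This is an average, with positive weights, of the numbers $\rho(E)$ with $\gamma_k(E)>0$. (For $k=n$, this point of view goes back to Teissier's polar invariants [Te].) By (7) and (8), $e_k/e_{k-1}\le\lambda_k$, with equality exactly when $\mu_k=\lambda_k$. Multiplying over $k$ proves the first two assertions.

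By Theorem A, equality in (1) holds exactly when the pair is a Hickel pair and $\lambda_1\ge1$. For a Hickel pair, $\lambda_1=\mu_1=\min_v\rho(v)$. This is at least $1$ exactly when $I\subseteq\overline J$. ∎

**Proof of Theorem D.**

(a)⇔(b). By Theorem A and (8), condition (b) says that $\lambda_k\le\mu_k$ for all $k$. The reverse inequalities always hold, so Corollary 3.2 applies.

(a)⇒(c). Choose general $f_1,\dots,f_n\in I$ and $h_1,\dots,h_n\in J$, viewed as sections of $H_I$ and $H_J$ on $X$. By generality, the following hold for each $k\in\{0,\dots,n\}$ and each component $E$ of $X_0$:

* the sections $f_1,\dots,f_k,h_{k+1},\dots,h_n$ have no common zero on $X_0$;
* if $f_1,\dots,f_k$ have a common zero on $E$, then $\delta_I(E)\ge k$;
* if $h_{k+1},\dots,h_n$ have a common zero on $E$, then $\delta_J(E)\ge n-k$.

Put $\lambda_0=0$ and $\lambda_{n+1}=\infty$. Given $r,s$, choose $k$ with $\lambda_k\le r/s\le\lambda_{k+1}$. Let $K=(f_1^s,\dots,f_k^s,h_{k+1}^r,\dots,h_n^r)$, and let $\xi\in X_0$ be a closed point. There are three cases.

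* Some $f_i$ with $i\le k$ and some $h_j$ with $j>k$ do not vanish at $\xi$. Then they generate $I\mathcal O_{X,\xi}$ and $J\mathcal O_{X,\xi}$.
* All of $f_1,\dots,f_k$ vanish at $\xi$. Then $k<n$, and some $h_j$ with $j>k$ generates $J\mathcal O_{X,\xi}$. Each $E\ni\xi$ has $\rho(E)\ge\mu_{k+1}=\lambda_{k+1}\ge r/s$. By (6), $I^s\mathcal O_{X,\xi}\subseteq J^r\mathcal O_{X,\xi}$.
* All of $h_{k+1},\dots,h_n$ vanish at $\xi$. Then $k>0$, and some $f_i$ with $i\le k$ generates $I\mathcal O_{X,\xi}$. Each $E\ni\xi$ has $\rho(E)\le\lambda_k\le r/s$. By (6), $J^r\mathcal O_{X,\xi}\subseteq I^s\mathcal O_{X,\xi}$.

In every case $K\mathcal O_{X,\xi}=(I^s+J^r)\mathcal O_{X,\xi}$. All closed points of $X$ lie in $X_0$, so $K\mathcal O_X=(I^s+J^r)\mathcal O_X$. Hence $K$ is $\mathfrak m$-primary, and (F1), applied on a higher model, gives $\overline K=\overline{I^s+J^r}$.

(c)⇒(d). By monotonicity, $e(I^s+J^r)\le e_k(I^s,J^r)=s^kr^{n-k}e_k$ for every $k$. For the index $k$ supplied by (c), (F2) gives the reverse inequality.

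(d)⇒(a). Fix $k\ge1$, and take $r=e_k$ and $s=e_{k-1}$. The sequence $j\mapsto s^jr^{n-j}e_j$ is log-convex and takes equal values at $k-1$ and $k$. So its minimum is attained at $k$. By (d),
$$e(I^s+J^r)\le e_k(I^s+J^r,J^r)\le e_k(I^s,J^r)=e(I^s+J^r).$$
Equality holds throughout, so $\lambda_k\le r/s=e_k/e_{k-1}$. Multiplying over $k$ and using Corollary 3.2 proves (a). ∎

## 4. Splitting, and the proof of Theorem C(2)

For monomial $J$, the first lemma is essentially [B20, Corollary 4.4].

**Lemma 4.1.** *Suppose that (3) holds. Put $d_i=d/a_i$, and order the $g_i$ so that $d_1\le\dots\le d_n$. Then $(I,J)$ is a Hickel pair, and $d_k=s\lambda_k$ for all $k$.*

*Proof.* Let $v$ be divisorial with $\delta_J(v)\ge n-k$. We may compute $\delta_J(v)$ from the ideal $(g_1^{a_1},\dots,g_n^{a_n})$. Hence at least $n-k+1$ indices $i$ satisfy $v(g_i^{a_i})=d\,v(J)$. One of them satisfies $i\le k$, and for it
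$$s\,v(I)\le v(g_i)=d_i\,v(J)\le d_k\,v(J).$$
By Theorem A, $s\lambda_k\le d_k$.

On the other hand, $s^ne(I)=e(g_1,\dots,g_n)=d_1\cdots d_n\,e(J)$. Corollary 3.2 now gives
$$\prod_k d_k=s^n\frac{e(I)}{e(J)}\le\prod_k s\lambda_k\le\prod_k d_k,$$
which proves both assertions. ∎

**Lemma 4.2.** *Let $(I,J)$ be a Hickel pair, and suppose that the numbers $d_k=s\lambda_k$ are integers. Let $g_k\in\overline{I^s}\cap\overline{J^{d_k}}$ for $1\le k\le n$. Let $Y$ be a model on which $J$ becomes invertible. If the $g_k$, viewed as sections of $H_J^{\otimes d_k}$, have no common zero on $Y_0$, then $(I,J)$ splits.*

*Proof.* Put $d=d_1\cdots d_n$ and $a_k=d/d_k$. The elements $g_k^{a_k}$ generate $J^d\mathcal O_Y$, which gives the second equality in (3). Consequently
$$e(g_1,\dots,g_n)=d_1\cdots d_n\,e(J)=e(I^s).$$
Since all $g_k$ lie in $\overline{I^s}$, Rees's theorem gives the first equality in (3). ∎

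**Proof of Theorem C(2).** Each component $E$ of $X_0$ has $((H_I+H_J)^{n-1}\cdot E)>0$, so $\gamma_j(E)>0$ for some $j$. By (7), (8) and Corollary 3.2, $\rho(E)=\lambda_j$.

If all the $\lambda_j$ equal one number $r/s$, then $\overline{I^s}=\overline{J^r}$, and a minimal reduction of $I^s$ gives (3).

Otherwise, write $\lambda_1=\dots=\lambda_k=a<b=\lambda_{k+1}=\dots=\lambda_n$, and choose $s$ with $sa,sb\in\mathbb Z$. Since $\rho(E)\in\{a,b\}$ for all $E$, we have $I^s\subseteq\overline{J^{sa}}$ and $J^{sb}\subseteq\overline{I^s}$.

Take general $f_1,\dots,f_k\in I$, and put $g_i=f_i^s$. Let $Z\subseteq X_0$ be the common zero set of $g_1,\dots,g_k$ as sections of $H_J^{\otimes sa}$. It is the union of two sets:

* the common zero set in $X_0$ of $f_1,\dots,f_k$ as sections of $H_I$, which has dimension at most $n-k-1$;
* the components $E$ with $\rho(E)=b$, which satisfy $\delta_J(E)\le n-k-1$ by (7), because $b>\lambda_k$.

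Thus $\dim\varphi_J(Z)\le n-k-1$. General elements $h_{k+1},\dots,h_n\in J$ therefore have no common zero on $Z$ as sections of $H_J$. Put $g_i=h_i^{sb}$ for $i>k$, and apply Lemma 4.2. ∎

## 5. Monomial pairs

In this section $I$ and $J$ are monomial. For a polyhedron $A$ and an affine function $u$ bounded below on $A$, let $u(A)$ be the minimum of $u$ on $A$, and let $A^u$ be the face where it is attained. We identify vectors with linear forms, and put $\rho(w)=w(P)/w(Q)$ for $w\in\mathbb R^n_{>0}$.

A primitive $w\in\mathbb Z^n_{>0}$ defines a divisorial monomial valuation $v_w$, with
$$\rho(v_w)=\rho(w),\qquad\delta_I(v_w)=\dim P^w,\qquad\delta_J(v_w)=\dim Q^w.$$
The Rees valuations of $IJ$ are the $v_w$ with $w$ normal to a compact facet of $P+Q$ [HS, §10.3]. Every real $w>0$ is a limit of rational vectors with the same faces $P^w$ and $Q^w$. Theorem A therefore gives
$$\lambda_k=\max\{\rho(w):\ w\in\mathbb R^n_{>0},\ \dim Q^w\ge n-k\}.\tag{9}$$
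In the same way, Theorem D(b) shows that a Hickel pair satisfies
$$\dim Q^w+\dim P^{w'}\ge n-1\ \Longrightarrow\ \rho(w)\le\rho(w')\qquad(w,w'\in\mathbb R^n_{>0}).\tag{10}$$

### 5.1. Proof of Theorem B

For a compact face $\Delta$ of $Q$, let $N(\Delta)=\{w\in\mathbb R^n_{\ge0}:\Delta\subseteq Q^w\}$ be its normal cone.

**Lemma 5.1.** *One has $\tau(\Delta)=\max\{\rho(w):w\in N(\Delta)\cap\mathbb R^n_{>0}\}$. The maximum is attained at a normal vector of a compact facet of $P+Q$.*

*Proof.* Since $Q$ meets every coordinate axis, its noncompact facets lie in coordinate hyperplanes. So $N(\Delta)$ is generated by the forms $\ell_F$ with $F\supseteq\Delta$ and by the coordinate functions vanishing on $\Delta$.

Fix $q\in\Delta$. For $t>0$, put
$$D_t=\{p\in\mathbb R^n:\ \langle w,p-tq\rangle\le0\text{ for all }w\in N(\Delta)\}.$$
Testing on the generators of $N(\Delta)$ shows that $\tau(\Delta)\le t$ if and only if $P\cap D_t\ne\emptyset$.

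A linear form $w$ is bounded above on $D_t$ exactly when $w\in N(\Delta)$, and then its maximum is $t\,w(Q)$. Disjoint polyhedra can be strictly separated. Hence
$$\tau(\Delta)\le t\iff w(P)\le t\,w(Q)\ \text{ for all }w\in N(\Delta).$$

The cone $N(\Delta)$ is a union of cones of the normal fan of $P+Q$, and both $w(P)$ and $w(Q)$ are linear on each of them. So it suffices to test the inequality on the rays of that fan lying in $N(\Delta)$. On coordinate rays both sides vanish. The other rays are normal to compact facets of $P+Q$. ∎

We have $\dim Q^w\ge n-k$ exactly when $Q^w$ contains a face of dimension $n-k$. So (9) and Lemma 5.1 prove the formula in Theorem B.

If $p\in t\Delta$, then $p\in\mathbb R^\Delta$ and $\ell_F(p)=t$ for all $F\supseteq\Delta$. Hence $\tau(\Delta)\le\theta(\Delta)$, which recovers (2). If $J$ is diagonal, then $Q$ has one compact facet, and the cone over $\Delta$ is $\mathbb R^\Delta\cap\mathbb R^n_{\ge0}$. In that case $\tau(\Delta)=\theta(\Delta)$.

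Now suppose that $J$ is not diagonal, so that $Q$ has at least two compact facets. Choose a lattice point $p\in Q$ at which the forms $\ell_F$ are not all equal. Put $I=(x^p)+\mathfrak m^N$ with $N$ large. Then $I\subseteq\overline J$, and $p$ is the unique minimizer of each $\ell_F$ on $P$.

Choose $F$ with $\ell_F(p)$ maximal. The formula just proved gives $\mathcal L_J^{(1)}(I)=\lambda_1=\ell_F(p)$. On the cone over $F$, the form $\ell_F$ is the smallest of the facet forms, so $p$ does not lie in this cone. Therefore $\theta(F)>\ell_F(p)$, and (2) is strict for $k=1$. This completes the proof of Theorem B. ∎

**Example.** Let $J=(x^4,xy,y^4)$. The facet forms are $(p_1+3p_2)/4$ and $(3p_1+p_2)/4$.

* For $I=(x^4,y^{16})$ we get $\lambda_1=3$, while (2) gives $16/5$.
* For $I=(x^5,y^5)$ we get $(\lambda_1,\lambda_2)=(5/4,5/2)$. This is a Hickel pair, since $e(I)/e(J)=25/8$. Here $\theta(F)=5/4$ for both facets. (The value $5/2$ printed for $a_{1,J}(I)/M_J$ in [B20, Example 6.5] is that of $a_{2,J}(I)/M_J$.)

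### 5.2. Proof of Theorem C(1)

The main point is that the gap between $\tau$ and $\theta$ disappears for Hickel pairs.

**Proposition 5.2.** *If $(I,J)$ is a monomial Hickel pair, then $\theta(\Delta)=\tau(\Delta)$ for every compact face $\Delta$ of $Q$.*

*Proof.* Put $t=\tau(\Delta)$. We must show that $t\Delta$ meets $P$. By Lemma 5.1, there is $w\in N(\Delta)$, normal to a compact facet of $P+Q$, with $\rho(w)=t$. Put
$$A=P^w,\qquad B=tQ^w.$$
These polytopes lie in the same hyperplane $\Pi=\{p:\langle w,p\rangle=w(P)\}$, and $t\Delta$ is a face of $B$. Since $\dim(A+B)=n-1$, an affine function on $\Pi$ that is constant on $A$ and constant on $B$ is constant on $\Pi$.

Since $0\notin\Pi$, every affine function $u$ on $\Pi$ extends to a linear form on $\mathbb R^n$. For small $\varepsilon>0$, the vector $w'=w+\varepsilon u$ is positive and satisfies
$$P^{w'}=A^u,\qquad tQ^{w'}=B^u,\qquad w'(P)-t\,w'(Q)=\varepsilon\big(u(A)-u(B)\big).$$
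Lemma 5.1 and (10), respectively, now give:

* (α) if $t\Delta\subseteq B^u$, then $u(A)\le u(B)$;
* (β) if $\dim A^u+\dim B\ge n-1$, then $u(A)\ge u(B)$.

*Step 1: $A\cap\operatorname{aff}B\subseteq B$.* Suppose that $p\in A\cap\operatorname{aff}B$ and $p\notin B$. Choose an affine function $u_0$ on $\Pi$ with $u_0(p)<u_0(B)$.

Let $W$ be the space of affine functions on $\Pi$ that are constant on $B$. It has dimension $m=n-\dim B\ge1$. Consider
$$C=\{f\in W:\ u_0+f\ge0\text{ at every vertex of }A\}.$$
This polyhedron contains all large constants, so it is nonempty. It contains no line, since an element of $W$ that vanishes on $A$ is zero. So $C$ has a vertex $f$.

Put $u=u_0+f$. Since $f$ is a vertex of $C$, the function $u$ vanishes at $m$ vertices of $A$ whose evaluation functionals on $W$ are linearly independent. These vertices are affinely independent. As $u\ge0$ on $A$, we get
$$\dim A^u\ge m-1=n-1-\dim B.$$
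But $f$ is constant on $\operatorname{aff}B$, so $u(A)\le u(p)<u(B)$. This contradicts (β).

*Step 2: $A$ meets $t\Delta$.* Choose an affine function $u_1$ on $\operatorname{aff}B$ that is nonnegative on $B$ and whose zero set in $B$ is $t\Delta$. Take $u_1=0$ if $t\Delta=B$. Let
$$D=\{p\in\operatorname{aff}B:\ u_1(p)\le0\}.$$

Suppose that $A\cap D=\emptyset$. Then some affine function $u$ on $\Pi$ satisfies $\sup_Du<u(A)$. Since $u$ is bounded above on $D$, its restriction to $\operatorname{aff}B$ has the form $cu_1+c'$ with $c\ge0$. Hence $t\Delta\subseteq B^u$ and $u(B)=c'=\sup_Du<u(A)$. This contradicts (α).

So there is a point $p\in A\cap D$. By Step 1, $p\in B\cap D=t\Delta$. ∎

It remains to construct the elements $g_k$. This last step follows the idea of the construction in [B18].

Let $\Delta$ be a compact face of $Q$ with $\dim\Delta\ge n-k$. By Proposition 5.2, Lemma 5.1 and (9), we have $\theta(\Delta)\le\lambda_k$. Since $P$ is stable under multiplication by numbers $\ge1$, the rational polytope $\lambda_k\Delta\cap P$ is nonempty.

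Choose $s$ so that all $d_k=s\lambda_k$ are integers and, for every such pair $(k,\Delta)$, the set $d_k\Delta\cap sP$ contains a lattice point $p_{k,\Delta}$. Let $V_k$ be the linear span of the monomials $x^{p_{k,\Delta}}$ with $\dim\Delta\ge n-k$. Then $V_k\subseteq\overline{I^s}\cap\overline{J^{d_k}}$.

Let $Y$ be the normalized blow-up of $J$. It is the toric modification given by the normal fan of $Q$. The fibre $Y_0$ is the union of torus orbits $O_\Delta$ of dimension $\dim\Delta$, indexed by the compact faces of $Q$. A monomial with exponent in $d_k\Delta$, viewed as a section of $H_J^{\otimes d_k}$, has no zero on $O_\Delta$. So the base locus of $V_k$ in $Y_0$ has dimension at most $n-k-1$.

Choose general $g_k\in V_k$ successively. By induction on $k$, the common zero set of $g_1,\dots,g_k$ in $Y_0$ has dimension at most $n-k-1$. Indeed, no $(n-k)$-dimensional component of the preceding zero set lies in the base locus of $V_k$. For $k=n$ the common zero set is empty, and Lemma 4.2 shows that $(I,J)$ splits. This proves Theorem C(1). ∎

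## 6. Hickel pairs that do not split

Let $b_1\le\dots\le b_n$ be positive integers. Suppose that there is an index $j$ with
$$b_1<b_j<b_{j+1},\qquad a:=b_1\ \text{ and }\ b:=b_j\ \text{ even}.$$
In particular $1<j<n$. Such an index exists under the hypothesis of Theorem C(3). Define $\mathfrak a=(f_1,\dots,f_n)$ by
$$f_1=x_1^{a}-x_1^{a/2}x_n^{b/2},\qquad f_j=x_1^a-x_j^b,\qquad f_i=x_i^{b_i}\quad(i\ne1,j).$$

Given $J$, let $\pi_1,\dots,\pi_n$ generate a reduction of $J$. They define a finite map $\pi:(\mathbb C^n,0)\to(\mathbb C^n,0)$ of degree $N=e(J)$. Put
$$I=(f_1\circ\pi,\dots,f_n\circ\pi)\subseteq J.$$
Example (4) is the case $(b_1,b_2,b_3)=(2,4,5)$ with $\pi$ the identity. Theorem C(3) follows from Propositions 6.1 and 6.3.

**Proposition 6.1.** *The pair $(I,J)$ is a Hickel pair, and $\lambda_k=b_k$ for all $k$.*

*Proof.* Modulo the variables $x_i$ with $i\ne1,j$, the ideal $(f_1,f_j)$ becomes $(x_1^a,x_j^b)$. So $\mathfrak a$ is $\mathfrak m$-primary and $e(\mathfrak a)=b_1\cdots b_n$. Local degrees multiply under composition, so $e(I)/e(J)=b_1\cdots b_n$. By Corollary 3.2, it suffices to prove $\lambda_k\le b_k$ for all $k$.

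Let $v$ be divisorial with $\delta_J(v)\ge n-k$. Define a valuation by $\nu(f)=v(f\circ\pi)/v(J)$. Then $\min_i\nu(x_i)=1$ and $\nu(\mathfrak a)=\rho(v)$.

Choose $i_0$ with $\nu(x_{i_0})=1$. Among the residues of the $\pi_i/\pi_{i_0}$, choose $n-k$ that are algebraically independent. Together with $i_0$, their indices form a set $S$ of size $n-k+1$ such that
$$\nu(\Phi)=\deg\Phi\quad\text{for every nonzero homogeneous }\Phi\in\mathbb C[x_i:i\in S].\tag{11}$$

Let $T=\{i:\nu(\mathfrak a)\le b_i\}$. We claim that $|T|\ge|S|$. If $i\in S$ and $i\ne j$, then $\nu(f_i)=b_i$; for $i=1$ this uses $a<(a+b)/2$. Thus $S\setminus\{j\}\subseteq T$, and the claim is clear unless $j\in S\setminus T$.

In that case $\nu(x_j)=1$, $\nu(f_1)>b$ and $\nu(f_j)>b$. From $f_j$ we get $\nu(x_1^a)=b$. From $f_1$ we then get $\nu(x_1^{a/2}-x_n^{b/2})>b/2$, and hence $\nu(x_1^a-x_n^b)>b$. Subtracting $f_j$ gives
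$$\nu(x_j^b-x_n^b)>b.$$
By (11), $n\notin S$. The same inequality forces $\nu(x_n)=1$, so $\nu(f_n)=b_n$ and $n\in T$. This proves the claim.

Since $|T|\ge n-k+1$, the set $T$ contains an index $i\le k$. Thus $\rho(v)\le b_i\le b_k$, and Theorem A gives $\lambda_k\le b_k$. ∎

Let $L=\{x_1=\dots=x_{j-1}=0\}\subseteq\mathbb C^n$. The next lemma is the obstruction to splitting.

**Lemma 6.2.** *Let $q\ge1$ be an integer and $f\in\overline{\mathfrak a^q}\cap\mathfrak m^{qb}$. Then $f|_L$ has order greater than $qb$.*

*Proof.* The restriction of $\mathfrak a$ to $L$ is the monomial ideal $(x_j^b,x_{j+1}^{b_{j+1}},\dots,x_n^{b_n})$, and $f|_L$ is integral over its $q$-th power. Since $b_i>b$ for $i>j$, the part of $f|_L$ of degree $qb$ equals $c\,x_j^{qb}$ for some $c\in\mathbb C$.

Consider the arc
$$x_1=t^b,\qquad x_j=x_n=t^a,\qquad x_i=0\ \text{ for all other }i.$$
On this arc $f_1,\dots,f_{n-1}$ vanish identically and $f_n=t^{ab_n}$. So $f$ has order at least $qab_n>qab$ along it.

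On the other hand, $f\in\mathfrak m^{qb}$ and $b>a$. So the coefficient of $t^{qab}$ in the restriction of $f$ to the arc comes only from the monomials of degree $qb$ in $x_j$ and $x_n$. This coefficient is $c$, and therefore $c=0$. ∎

**Proposition 6.3.** *The pair $(I,J)$ does not split.*

*Proof.* Suppose that (3) holds. By Lemma 4.1 and Proposition 6.1, we may order the $g_k$ so that $d_k=d/a_k=sb_k$. By (F1), near $0$ we have
$$C^{-1}|\pi|\le\max_k|g_k|^{1/d_k}\le C|\pi|,\qquad |g_k|\le C\,(|\mathfrak a|\circ\pi)^s.\tag{12}$$
Here and below, $C$ denotes a positive constant that may change from line to line.

Fix $k\le j$, and put $G=g_k^b$ and $q=d_k$. Since $q\le sb$, (12) gives
$$|G|\le C|\pi|^{qb},\qquad|G|\le C\,(|\mathfrak a|\circ\pi)^q.$$

Let $\sigma_1(x),\dots,\sigma_N(x)$ be the elementary symmetric functions of the values of $G$ on the fibre $\pi^{-1}(x)$, counted with multiplicity. They are holomorphic, and
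$$|\sigma_i|\le C|x|^{iqb},\qquad|\sigma_i|\le C|\mathfrak a|^{iq}.$$
So $\sigma_i\in\overline{\mathfrak a^{iq}}\cap\mathfrak m^{iqb}$. By Lemma 6.2, $\sigma_i(x)=o(|x|^{iqb})$ as $x\to0$ in $L$.

Every value of $G$ on $\pi^{-1}(x)$ has modulus at most $2\max_i|\sigma_i(x)|^{1/i}$. Hence $G=o(|\pi|^{qb})$ on $\pi^{-1}(L)$. We have shown that
$$g_k=o(|\pi|^{d_k})\quad\text{on }\pi^{-1}(L),\qquad 1\le k\le j.$$

Now consider the analytic germ
$$Z=\{\pi_1=\dots=\pi_{j-1}=g_{j+1}=\dots=g_n=0\}\subseteq\pi^{-1}(L).$$
It contains $0$ and is defined by $n-1$ equations, so it has positive dimension. On $Z$ we have $\max_k|g_k|^{1/d_k}=o(|\pi|)$. This contradicts the first inequality in (12). ∎

## References

* [B15] C. Bivià-Ausina, *Multiplicity and Łojasiewicz exponent of generic linear sections of monomial ideals*, Bull. Aust. Math. Soc. 91 (2015).
* [B18] C. Bivià-Ausina, *Integral closure and bounds for quotients of multiplicities of monomial ideals*, J. Algebra 501 (2018).
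* [B20] C. Bivià-Ausina, *The sequence of mixed Łojasiewicz exponents associated to pairs of ideals*, J. Algebra 550 (2020); arXiv:1904.05292. Numbering refers to the arXiv version.
* [B24] C. Bivià-Ausina, *The log canonical threshold of products of ideals and mixed Łojasiewicz exponents*, arXiv:2409.14251.
* [BF] C. Bivià-Ausina and T. Fukui, *Mixed Łojasiewicz exponents and log canonical thresholds of ideals*, J. Pure Appl. Algebra 220 (2016).
* [Ha] T. H. Hà, *An algebraic theory of Łojasiewicz exponents*, arXiv:2602.18410.
* [Hi] M. Hickel, *Fonction asymptotique de Samuel des sections hyperplanes et multiplicité*, J. Pure Appl. Algebra 214 (2010); arXiv:0901.1653.
* [HS] C. Huneke and I. Swanson, *Integral Closure of Ideals, Rings, and Modules*, Cambridge University Press, 2006.
* [La] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.
* [LT] M. Lejeune-Jalabert and B. Teissier, *Clôture intégrale des idéaux et équisingularité*, Ann. Fac. Sci. Toulouse Math. 17 (2008).
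* [Ra] C. P. Ramanujam, *On a geometric interpretation of multiplicity*, Invent. Math. 22 (1973).
* [RS] D. Rees and R. Y. Sharp, *On a theorem of B. Teissier on multiplicities of ideals in local rings*, J. London Math. Soc. (2) 18 (1978).
* [Te] B. Teissier, *Variétés polaires I. Invariants polaires des singularités d'hypersurfaces*, Invent. Math. 40 (1977).
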